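\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\ra{\rightarrow}
\def\CC{{\cal C}}
\def\CW{{\cal W}}
\def\ga{\mathfrak{a}}
\def\gm{\mathfrak{m}}
\def\gn{\mathfrak{n}}
\def\gp{\mathfrak{p}}
\def\gq{\mathfrak{q}}
\def\bR{\overline{R}}
\def\tY{\widetilde{Y}}
\def\tM{\widetilde{M}}
\def\tor{{\rm tor}}
\def\ann{{\rm ann}}
\def\coker{{\rm coker}\,}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Ext{{\rm Ext}}

\begin{document}

\title{Characterizations of Noetherian subrings of Artinian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The embedding problem asks which Noetherian rings are subrings of Artinian rings. We give necessary and sufficient conditions. In particular, every Noetherian subring of a semiprimary ring lies in an Artinian subring. A Noetherian algebra of finite Gelfand--Kirillov dimension embeds in an Artinian ring iff it is a finite subdirect product of orders in Artinian rings. Every left Noetherian PI ring embeds in a left Artinian PI ring.

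$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Criteria for a ring to embed in a left Artinian ring.
\item Subdirect products of orders and Small's Criterion.
\item Left Noetherian PI rings.
\end{enumerate}
\end{abstract}

\section{Introduction}

Rings and their homomorphisms are unital, and modules are left modules. The words `Noetherian' and `Artinian' refer to both sides unless a side is named. We use the following notation and terms:
\begin{itemize}
\item $\gn$ is the prime radical of a ring $R$, $\CC$ is its set of regular elements, and $\CC'$ is the set of elements that are regular modulo $\gn$;
\item for a prime ideal $\gp$ of a left Noetherian ring $R$, $Q_\gp$ is the left quotient ring of $R/\gp$ and $S_\gp$ is the simple $Q_\gp$-module;
\item $\Sigma$ is a finite set of prime ideals, {\em inclusions between them being allowed}, and $Q_\Sigma:=\prod_{\gp\in\Sigma}Q_\gp$;
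\item $E(M)$ is the injective hull of an $R$-module $M$;
\item a module is {\em endofinite} if it has finite length over its endomorphism ring;
\item a ring is {\em semiprimary} if it is semisimple Artinian modulo a nilpotent ideal;
\item $R$ {\em satisfies} (G) if it is left Noetherian and all its prime factor rings are right Goldie rings.
\end{itemize}
All Noetherian rings satisfy (G). So do all left Noetherian PI rings, by Posner's Theorem.

Goldie \cite{Goldie60} described the left orders in semisimple rings. The left orders in left Artinian rings were described by Small \cite{Small66} and Robson \cite{Robson}, and further criteria are due to Bavula \cite{Bavula}. For a left Noetherian ring the answer is {\em Small's Criterion}: $\CC'\subseteq\CC$. This condition fails already for a commutative ring with an embedded prime. Such a ring is nevertheless a {\em subring} of an Artinian ring, which is enough for many applications. This leads to the {\em embedding problem} \cite{Small69}: which (left) Noetherian rings are subrings of (left) Artinian rings?

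Not all of them are. Small \cite{Small69} found a one-sided counterexample, and Dean and Stafford \cite{DS} found a two-sided one, a factor ring of $U(\mathfrak{sl}_2)$. Embeddings are known to exist for finite algebras over commutative Noetherian rings (Small, see \cite{Small69}), for two-sided fully bounded Noetherian rings (Gordon \cite{Gordon}), and for Noetherian rings with the strong second layer condition (Jategaonkar \cite{Jat}). The classical method is to write the ring as a subdirect product of orders. Schofield \cite{Schofield} characterized the subalgebras of simple Artinian algebras by the existence of a suitable Sylvester rank function. Blair and Small \cite{BS} and Krause \cite{Krause} obtained sufficient conditions from his theorem. Anan'in \cite{Ananin} proved that one-sided Noetherian PI algebras that are {\em finitely generated over a field} are representable by matrices; see also \cite{GR}.

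There are three main results in this paper.

Theorem \ref{criterion} is an embedding criterion for all rings that satisfy (G), and so for all Noetherian rings. {\em Such a ring embeds in a left Artinian ring iff it embeds in a semiprimary ring, iff it has a faithful module with a finite filtration whose factors are modules over the rings $Q_\gp$.} No finiteness is required of the factors, and no base field is needed. The criterion rests on Theorem \ref{universal}, which constructs left Artinian rings $Q_{\Sigma,n}$ through which all homomorphisms from $R$ to semiprimary rings factor.

Theorem \ref{subdirect} is a converse to the classical method. {\em A Noetherian algebra of finite Gelfand--Kirillov dimension embeds in an Artinian ring iff it is a finite subdirect product of orders in Artinian rings. If its zero ideal is irreducible, it embeds iff $\CC'\subseteq\CC$.} The proof works for every Noetherian ring in which distinct primes of a clique are incomparable.

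Theorem \ref{bounded} and Corollary \ref{PI} settle the embedding problem for PI rings. {\em Every left Noetherian PI ring embeds in a left Artinian PI ring.} These rings need not be subdirect products of orders, so the classical method does not apply to them.

When the members of $\Sigma$ are pairwise incomparable, rings of the type $Q_{\Sigma,n}$ go back to the localizations of Goldie \cite{Goldie67} and Cohn \cite{Cohn}; see also Beachy \cite{Beachy}. To capture arbitrary embeddings one has to allow comparable primes. The connection between endofinite modules and homomorphisms to Artinian rings is due to Schofield \cite{Schofield} and Crawley-Boevey \cite{CB}. Standard facts on Goldie rings and Noetherian rings are used freely and can be found in \cite{GW}. The right Goldie condition in (G) is essential to our proofs. We do not know whether it can be omitted from Theorems \ref{criterion} and \ref{bounded}.

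\section{Criteria for a ring to embed in a left Artinian ring}\label{S2}

This section contains the embedding criterion (Theorem \ref{criterion}) and the construction of the rings $Q_{\Sigma,n}$ (Theorem \ref{universal}). Throughout the section, $R$ satisfies (G). So $Q_\gp$ is both the left and the right quotient ring of $R/\gp$, and it is flat over $R/\gp$ on both sides.

We say that an $R$-module {\em is a $Q_\Sigma$-module} if the action of $R$ extends to an action of $Q_\Sigma$. Let $\CW_n(\Sigma)$ be the class of $R$-modules $M$ that have a chain of submodules
$$0=M_0\subseteq M_1\subseteq\cdots\subseteq M_n=M$$
all of whose factors are $Q_\Sigma$-modules. A module is called {\em layered} if it belongs to $\CW_n(\Sigma)$ for some $\Sigma$ and $n$. In other words, it has a finite filtration in which each factor is a torsionfree divisible module over a prime factor ring of $R$.

\begin{theorem}\label{criterion}
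For a ring $R$ that satisfies {\rm (G)}, the following are equivalent.
\begin{enumerate}
\item $R$ embeds in a left Artinian ring.
\item $R$ embeds in a semiprimary ring.
\item $R$ has a faithful layered module.
\item $R$ is contained in an endofinite submodule of $E(R)$.
\item The homomorphism $R\ra Q_{\Sigma,n}$ of Theorem \ref{universal} is injective for some $\Sigma$ and $n$.
\end{enumerate}
If $R$ is Noetherian, these conditions hold iff $R$ embeds in a right Artinian ring, iff $R$ embeds in an Artinian ring.
\end{theorem}

A {\em ring epimorphism} is an epimorphism in the category of rings; it need not be surjective. A homomorphism $R\ra\Lambda$ is a ring epimorphism iff all $R$-homomorphisms between $\Lambda$-modules are $\Lambda$-linear.

\begin{theorem}\label{universal}
Let $R$ satisfy {\rm (G)}.
\begin{enumerate}
\item For each $\Sigma$ and $n\geq1$, there is a ring epimorphism $R\ra Q_{\Sigma,n}$ such that the $Q_{\Sigma,n}$-modules, regarded as $R$-modules, are precisely the members of $\CW_n(\Sigma)$.
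\item The ring $Q_{\Sigma,n}$ is left Artinian. Its radical $J$ satisfies $J^n=0$ and $Q_{\Sigma,n}/J=Q_\Sigma$. If $R$ is Noetherian then $Q_{\Sigma,n}$ is Artinian.
\item Every homomorphism $f$ from $R$ to a semiprimary ring $\Gamma$ factors through some $Q_{\Sigma,n}$. For any such factorization, the image of $Q_{\Sigma,n}$ is the least semiprimary subring of $\Gamma$ that contains $f(R)$.
\end{enumerate}
\end{theorem}

The proofs need three lemmas. For a module $H$ over a prime Goldie ring, $\tor(H)$ is the submodule of elements that are killed by a regular element.

\begin{lemma}\label{prime}
Let $B$ be a prime left and right Goldie ring with quotient ring $Q$. Let $H$ be a $(B,\Delta)$-bimodule of finite length over a ring $\Delta$, and let $V$ be a $Q$-module.
\begin{enumerate}
\item The sub-bimodule $\tor(H)$ is annihilated by a nonzero ideal of $B$, and $H/\tor(H)$ is a $Q$-module.
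\item $\Ext^i_B(V,H)=0$ for all $i\geq1$, and $\Hom_B(Q,H)\simeq H/\tor(H)$ as $\Delta$-modules.
\item $H=\tor(H)\oplus H'$ for a $B$-submodule $H'$ which is a $Q$-module.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The $\Delta$-module $\tor(H)$ has finitely many generators. By the left Ore condition, a single regular element kills all of them, and hence kills $\tor(H)$. So the ideal $\ga:=\ann_B(\tor(H))$ contains a regular element. Each regular element of $B$ acts on $H/\tor(H)$ as an injective endomorphism of a $\Delta$-module of finite length, hence bijectively.

2. The ring $Q$ is a flat {\em left} $B$-module, and $V$ is a direct summand of a free $Q$-module. So $V$ is flat over $B$. Moreover, $\ga V=V$. Let $P_\bullet$ be a projective resolution of the $B$-module $V$. Then $(B/\ga)\otimes_BP_\bullet$ is a complex of projective $B/\ga$-modules which is exact in all degrees, including degree $0$. It is therefore contractible. Applying $\Hom_{B/\ga}(-,\tor(H))$, we get
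$$\Ext^i_B(V,\tor(H))=0\quad\mbox{for all } i\geq0.$$
Since $Q$ is semisimple and is a flat right $B$-module, every $Q$-module is injective over $B$. This applies to $H/\tor(H)$, and statement 2 follows from the long exact sequence.

3. Take $V=H/\tor(H)$ and $i=1$ in the displayed equality. $\Box$

\medskip

The module $Q_\gp$ is rarely finitely generated over $R$. The next lemma shows that, against endofinite modules, it behaves as if it were.

\begin{lemma}\label{ext}
Let $M$ be an $(R,\Delta)$-bimodule of finite length over $\Delta$, let $\gp$ be a prime ideal and let $i\geq0$.
\begin{enumerate}
\item For every $Q_\gp$-module $V$, there is an isomorphism
$$\Ext^i_R(V,M)\simeq\Hom_{R/\gp}\big(V,\Ext^i_R(R/\gp,M)\big).$$
It is natural with respect to all $R$-homomorphisms between endofinite modules $M$.
\item $\Ext^i_R(Q_\gp,M)$ has finite length over $\Delta$.
\end{enumerate}
\end{lemma}

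{\it Proof}. Let $B=R/\gp$. Since $R$ is left Noetherian, $B$ has a resolution by finitely generated free $R$-modules. So each $(B,\Delta)$-bimodule $H^j:=\Ext_R^j(B,M)$ has finite length over $\Delta$. Consider the change of rings spectral sequence
$$\Ext^l_B(V,H^j)\Rightarrow\Ext_R^{l+j}(V,M),$$
which is natural in the $R$-module $M$. By Lemma \ref{prime}.(2), its terms with $l\geq1$ vanish. This proves statement 1. For $V=Q_\gp$, the same lemma gives $\Ext^i_R(Q_\gp,M)\simeq H^i/\tor(H^i)$. $\Box$

\begin{lemma}\label{layered}
\begin{enumerate}
\item A simple $(R,\Delta)$-bimodule of finite length over $\Delta$ is a $Q_\gp$-module for some prime $\gp$. The same is true with left and right interchanged.
\item Every endofinite $R$-module is layered.
\item If $R\ra\Gamma$ is a homomorphism to a semiprimary ring then the $R$-module $\Gamma$ is layered.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Let $H$ be the bimodule. For every ideal $I$ of $R$, $IH$ is $0$ or $H$. Hence $\gp:=\ann_R(H)$ is prime. Apply Lemma \ref{prime}.(1) to $B=R/\gp$. Since $H$ is faithful over $B$, we have $\tor(H)\neq H$. So $\tor(H)=0$ and $H$ is a $Q_\gp$-module. We have used only that $R/\gp$ is a left and right Goldie ring, and this condition is symmetric.

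2. Apply statement 1 to the factors of a bimodule composition series.

3. The ring $\Gamma$ has finitely many simple modules, and they are endofinite over $R$. By statement 2, they all lie in one class $\CW_m(\Sigma)$. This class is closed under direct sums, so it contains the factors of the finite radical filtration of $\Gamma$. $\Box$

\medskip

{\bf Proof of Theorem \ref{universal}}. Write $\CW_n=\CW_n(\Sigma)$. The proof has seven steps.

(A) {\em Every $R$-homomorphism between $Q_\Sigma$-modules is $Q_\Sigma$-linear.}

This is clear for two $Q_\gp$-modules. Let $X$ be a $Q_\gp$-module and $Y$ be a $Q_\gq$-module, where $\gp\neq\gq$. One of the two primes is not contained in the other, and so it contains an element that is regular modulo the other. This element kills one of the modules $X$, $Y$ and acts bijectively on the other. Hence $\Hom_R(X,Y)=0$.

(B) {\em If $f:M\ra M'$ is an $R$-homomorphism with $M\in\CW_m$ and $M'\in\CW_n$ then $\ker f\in\CW_m$, $\coker f\in\CW_n$ and $f(M)\in\CW_n$.}

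This is the usual simplification argument, cf. \cite{Ringel}. The claim about the image follows from the other two, since $f(M)=\ker(M'\ra\coker f)$.

Let $m=1$. We use induction on $n$, the case $n=1$ being a consequence of (A). Let $g$ be the composite $M\ra M'\ra M'/M'_{n-1}$. By (A), $\ker g$ and $\coker g$ lie in $\CW_1$. Let $f_0:\ker g\ra M'_{n-1}$ be the restriction of $f$. Then $\ker f=\ker f_0$, and the sequence
$$0\ra\coker f_0\ra\coker f\ra\coker g\ra0$$
is exact. The inductive hypothesis applies to $f_0$.

For $m>1$ we use induction on $m$. Let $f_1$ be the restriction of $f$ to $M_1$, and let $f_2:M/M_1\ra\coker f_1$ be the induced map. Then $\coker f=\coker f_2$, and the sequence $0\ra\ker f_1\ra\ker f\ra\ker f_2\ra0$ is exact. The claim for $f_1$ and then for $f_2$ gives the claim for $f$.

(C) {\em Statement 1 holds. A ring homomorphism $R\ra\Gamma$ factors through $\Lambda:=Q_{\Sigma,n}$ whenever the $R$-module $\Gamma$ lies in $\CW_n$.}

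By (B), the class $\CW_n$ is closed under kernels and cokernels. It is clearly closed under isomorphisms, direct sums and direct products. By a theorem of Gabriel and de la Pe\~na (Theorem 1.2, \cite{GdP}), a full subcategory with these properties is the category of $\Lambda$-modules for a ring epimorphism $R\ra\Lambda$. If $\Gamma\in\CW_n$ then $\Gamma$ is a $\Lambda$-module. The right multiplications by elements of $\Gamma$ are $R$-linear, hence $\Lambda$-linear. So $\lambda\mapsto\lambda\cdot1$ is the required ring homomorphism.

(D) {\em The homomorphism $\Lambda\ra Q_\Sigma$ given by {\rm (C)} is surjective, and its kernel $J$ satisfies $J^n=0$.}

By (B), the image lies in $\CW_1$. By (A), it is a left ideal of $Q_\Sigma$, and it contains $1$. The $R$-module $\Lambda$ has a chain of $n$ steps with factors in $\CW_1$. The terms of the chain lie in $\CW_n$, so they are $\Lambda$-submodules. The action of $R$ on a factor extends to $\Lambda$ in only one way, so $\Lambda$ acts on it through $Q_\Sigma$. Hence $J^n=0$, and $J$ is the radical of $\Lambda$.

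(E) {\em The ring $\Lambda$ is left Artinian.}

Let $S=S_\gq$ where $\gq\in\Sigma$. It has finite dimension over the division ring $\End(S)$. An exact sequence of $\Lambda$-modules that splits over $R$ also splits over $\Lambda$. So there are $\End(S)$-linear maps
$$\Hom_\Lambda(J/J^2,S)\simeq\Ext^1_\Lambda(Q_\Sigma,S)\hookrightarrow\Ext^1_R(Q_\Sigma,S)=\bigoplus_{\gp\in\Sigma}\Ext^1_R(Q_\gp,S).$$
The last space is finite dimensional, by Lemma \ref{ext}.(2). Thus each of the finitely many simple $\Lambda$-modules has finite multiplicity in the semisimple module $J/J^2$. Since $J$ is nilpotent, it is a finitely generated left ideal. Then so are its powers, and every $J^i/J^{i+1}$ has finite length.

(F) {\em If $R$ is Noetherian then $\Lambda$ is right Artinian.}

The same construction for right modules gives a ring epimorphism $R\ra\Lambda^r$, where $\Lambda^r$ is right Artinian. It is $Q_\Sigma$ modulo an ideal whose $n$'th power is zero. So the left $R$-module $\Lambda^r$ lies in $\CW_n$, and (C) gives a homomorphism $\Lambda\ra\Lambda^r$ compatible with the maps from $R$. By symmetry, there is such a homomorphism $\Lambda^r\ra\Lambda$. They are mutually inverse, since both maps from $R$ are ring epimorphisms. This completes the proof of statement 2.

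(H) {\em Statement 3 holds.}

A factorization exists by Lemma \ref{layered}.(3) and (C). Fix one, $R\ra\Lambda=Q_{\Sigma,n}\ra\Gamma$. The image of $\Lambda$ is left Artinian, hence semiprimary. Let $\Gamma'$ be any semiprimary subring of $\Gamma$ that contains $f(R)$. Then $R\ra\Gamma'$ factors through some $\Lambda'=Q_{\Sigma',n'}$, and we may assume that $\Sigma'\supseteq\Sigma$ and $n'\geq n$.

By (C), there is a homomorphism $\Lambda'\ra\Lambda$; let $A$ be its image. The composite $\Lambda'\ra\Lambda\ra Q_\Sigma$ agrees on $R$ with the surjection $\Lambda'\ra Q_{\Sigma'}\ra Q_\Sigma$, so they are equal. Hence $A/(A\cap J)=Q_\Sigma$, and the chain of ideals $A\cap J^i$ shows that $A\in\CW_n$. So $A$ is a left ideal of $\Lambda$ that contains $1$, i.e. $A=\Lambda$. Finally, the maps $\Lambda'\ra\Lambda\ra\Gamma$ and $\Lambda'\ra\Gamma'\subseteq\Gamma$ agree on $R$, so they are equal. Therefore $\Gamma'$ contains the image of $\Lambda$. $\Box$

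\medskip

By (B), kernels and cokernels of homomorphisms between layered modules are layered. Clearly, so are extensions of layered modules.

\begin{lemma}\label{hull}
Let $\Lambda=Q_{\Sigma,n}$ and $\gp\in\Sigma$, and let $E_\Lambda(S_\gp)$ be the injective hull of $S_\gp$ over $\Lambda$. As an $R$-module, $E_\Lambda(S_\gp)$ is endofinite and is an essential extension of $S_\gp$. In particular, it is uniform.
\end{lemma}

{\it Proof}. Let $M=E_\Lambda(S_\gp)$. The exact functor $\Hom_\Lambda(-,M)$ takes a simple module to zero or to a simple $\End(M)$-module. Since $\Lambda$ has finite length, $M=\Hom_\Lambda(\Lambda,M)$ is endofinite.

Let $X$ be a nonzero $R$-submodule of $M$. Intersect $X$ with a finite filtration of $M$ whose factors are modules over the rings $Q_\gq$, $\gq\in\Sigma$. The first nonzero intersection $X'$ is a torsionfree $R/\gq$-module for some $\gq\in\Sigma$. Apply Lemma \ref{prime} to $H=\{m\in M\,|\,\gq m=0\}$. We get $H=\tor(H)\oplus H'$ and a nonzero ideal $\ga$ of $R/\gq$ that kills $\tor(H)$. Then $0\neq\ga X'\subseteq H'$. The $Q_\gq$-module $H'$ is a semisimple $\Lambda$-submodule of $M$, so $H'\subseteq S_\gp$. Hence $X\cap S_\gp\neq0$. The last claim holds since $S_\gp$ is a uniform $R$-module. $\Box$

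\medskip

{\bf Proof of Theorem \ref{criterion}}. $(1\Rightarrow2)$ Left Artinian rings are semiprimary.

$(2\Rightarrow3)$ and $(4\Rightarrow3)$ These follow from Lemma \ref{layered}.

$(3\Rightarrow5\Rightarrow1)$ These follow from statements 1 and 2 of Theorem \ref{universal}.

$(5\Rightarrow4)$ The ring $\Lambda=Q_{\Sigma,n}$ has finite length. So $\Lambda$, and hence $R$, embeds in a finite direct sum $M$ of modules of the form $E_\Lambda(S_\gp)$. Choose such an embedding of $R$ with the least number of summands. Then $R$ has nonzero intersection with each summand, since otherwise that summand could be removed. By Lemma \ref{hull}, the summands are uniform and endofinite. So $M$ is an endofinite essential extension of $R$.

The last assertion follows from Theorem \ref{universal}.(2), since right Artinian rings are semiprimary. $\Box$

\begin{corollary}
If $R$ is a Noetherian subring of a semiprimary ring $\Gamma$ then there is a least Artinian subring $\Lambda$ of $\Gamma$ that contains $R$. The inclusion $R\ra\Lambda$ is a ring epimorphism.
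\end{corollary}

{\it Proof}. Take the image of $Q_{\Sigma,n}$ in Theorem \ref{universal}.(3). $\Box$

\section{Subdirect products of orders and Small's Criterion}\label{S3}

In this section, $R$ is a Noetherian ring. We describe the blocks of the rings $Q_{\Sigma,n}$ and reduce the embedding problem to Small's Criterion (Theorem \ref{subdirect}).

There is a {\em link} from a prime $\gp$ to a prime $\gq$ if the bimodule $(\gp\cap\gq)/\gp\gq$ has a nonzero factor bimodule that is torsionfree both as a left $R/\gp$-module and as a right $R/\gq$-module. The connected components of the graph of links are the {\em cliques} \cite{Jat,GW}. We say that $R$ has {\em incomparable cliques} if no clique contains primes $\gp\subsetneq\gq$.

Every Noetherian algebra of finite Gelfand--Kirillov dimension has incomparable cliques. Indeed, the factor algebras by linked primes have equal dimensions, whereas a proper inclusion of primes strictly lowers the dimension (Chapters 3 and 5, \cite{KL}). So the next theorem covers, for example, all factor rings of enveloping algebras of finite dimensional Lie algebras.

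\begin{theorem}\label{subdirect}
For a Noetherian ring $R$ with incomparable cliques, the following are equivalent.
\begin{enumerate}
\item $R$ embeds in an Artinian ring.
\item There are ideals $I_1,\ldots,I_m$ with zero intersection such that each $R/I_j$ has an Artinian quotient ring.
\item There are ideals $I_1,\ldots,I_m$ with zero intersection such that, for each $j$, all associated primes of the left module $R/I_j$ are minimal over $I_j$.
\end{enumerate}
\end{theorem}

Statement 3 is a form of primary decomposition of the zero ideal. The new implication is $(1\Rightarrow2)$. It follows from the next proposition, which needs no assumption on the cliques.

\begin{proposition}\label{block}
Let $R$ be a Noetherian ring, and let $\Lambda$ be a nonzero factor ring of $Q_{\Sigma,n}$ that is indecomposable as a ring. Write $\Lambda/{\rm rad}(\Lambda)=Q_\Theta$ where $\Theta\subseteq\Sigma$.
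\begin{enumerate}
\item The set $\Theta$ is contained in a single clique.
\item If the members of $\Theta$ are pairwise incomparable then $\Lambda$ is the quotient ring of the image of $R$ in $\Lambda$.
\end{enumerate}
\end{proposition}

{\it Proof}. 1. Any two simple modules of an indecomposable Artinian ring are joined by a chain of non-split extensions, taken in either direction. A non-split extension of $\Lambda$-modules does not split over $R$. So it suffices to find a link from $\gp$ to $\gq$ whenever $\gp\neq\gq$ and there is a non-split exact sequence of $R$-modules
$$0\ra S_\gp\ra M\ra S_\gq\ra0.$$
Suppose that $(\gp\cap\gq)M=0$. If $\gq\not\subseteq\gp$ then $\gp/(\gp\cap\gq)$ is a minimal prime of the semiprime ring $R/(\gp\cap\gq)$. So $S_\gp$ is a module over the semisimple quotient ring of $R/(\gp\cap\gq)$. It is therefore injective over $R/(\gp\cap\gq)$, and the sequence splits. If $\gq\subseteq\gp$ then $M$ is an $R/\gq$-module, and the sequence splits by Lemma \ref{prime}.(2). Both cases are impossible, so $(\gp\cap\gq)M\neq0$.

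Each element of $\gp\cap\gq$ kills $S_\gp$ and maps $M$ into $S_\gp$. This gives a nonzero bimodule homomorphism
$$(\gp\cap\gq)/\gp\gq\ra\Hom_{\mathbb Z}(S_\gq,S_\gp).$$
The target is a $(Q_\gp,Q_\gq)$-bimodule, so the image is torsionfree on both sides.

2. Let $A=R/I$ be the image of $R$, and let $\ga$ be the intersection of the primes in $\Theta$. Then $\ga^n\subseteq I\subseteq\ga$, so $\ga/I$ is the prime radical of $A$. By assumption, $\Theta$ is the set of primes minimal over $\ga$. Hence the quotient ring of $R/\ga$ is $Q_\Theta$. So every element of the set $\CC'$ of $A$ becomes a unit in $Q_\Theta$. It is then a unit of $\Lambda$, and in particular it is regular in $A$.

By Small's Criterion, $A$ has an Artinian quotient ring $Q(A)$, and $\CC=\CC'$ in $A$ (see Theorem 2.2, \cite{Bavula}). Therefore $A\subseteq Q(A)\subseteq\Lambda$. By Theorem \ref{universal}.(3) with $\Gamma=\Lambda$, we have $Q(A)=\Lambda$. $\Box$

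\medskip

{\bf Proof of Theorem \ref{subdirect}}. $(1\Rightarrow2)$ By Theorem \ref{criterion}, $R$ embeds in some $Q_{\Sigma,n}$. Write $Q_{\Sigma,n}=\Lambda_1\times\cdots\times\Lambda_m$ with indecomposable rings $\Lambda_j$. Let $I_j$ be the kernel of $R\ra\Lambda_j$ and apply Proposition \ref{block}.

$(2\Rightarrow3)$ We may assume that $R$ itself has an Artinian quotient ring. A non-minimal prime contains an element of $\CC'$, which is regular. So it cannot annihilate a nonzero left ideal.

$(3\Rightarrow1)$ We may assume that all associated primes of the left module $R$ are minimal. Every nonzero left ideal contains a uniform left ideal $U$ all of whose nonzero submodules have the same annihilator $\gp$, an associated prime. Let $H=\{r\in R\,|\,\gp r=0\}$. The torsion submodule of the $R/\gp$-module $H$ is an ideal, and it is finitely generated on the right. So it is killed by one regular element of $R/\gp$, and it meets $U$ in zero. Hence $U$ embeds in $S_\gp$. It follows that $R$ embeds in a finite direct sum of modules $E=E(S_\gp)$ with $\gp$ minimal.

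Let $E_i=\{e\in E\,|\,\gn^ie=0\}$. Since $\gp$ is minimal, $S_\gp$ is injective over $R/\gn$, and so $E_1=S_\gp$. Therefore
$$E_{i+1}/E_i\simeq\Hom_R(\gn^i/\gn^{i+1},E)=\Hom_R(\gn^i/\gn^{i+1},S_\gp).$$
These modules have finite dimension over $\End(S_\gp)$, so they are layered, by Lemma \ref{layered}.(2). Since $\gn$ is nilpotent, $E$ is layered. Now apply Theorem \ref{criterion}. $\Box$

\begin{corollary}
Let $R$ be a Noetherian ring with incomparable cliques.
\begin{enumerate}
\item Suppose that any two nonzero ideals of $R$ have nonzero intersection. Then $R$ embeds in an Artinian ring iff it has an Artinian quotient ring, iff $\CC'\subseteq\CC$.
\item If $M$ is an indecomposable endofinite $R$-module then $R/\ann_R(M)$ has an Artinian quotient ring, and $M$ is a module over it.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. One of the ideals $I_j$ in Theorem \ref{subdirect}.(2) must be zero.

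2. By Lemma \ref{layered}, $M$ is a faithful module over a factor ring $\Lambda$ of some $Q_{\Sigma,n}$. The ring $\Lambda$ is indecomposable since $M$ is. Apply Proposition \ref{block}. $\Box$

\medskip

The following obstruction to embedding is valid for all Noetherian rings.

\begin{corollary}\label{finite}
Let $R$ be a Noetherian subring of a semiprimary ring, and let $T$ be an ideal of $R$ of finite length as a left module. Then there is an ideal $I$ such that $R/I$ is Artinian and $I\cap T=0$.
\end{corollary}

{\it Proof}. Embed $R$ in $Q_{\Sigma,n}=\Lambda_1\times\cdots\times\Lambda_m$ as above. Let $\Lambda_j/{\rm rad}(\Lambda_j)=Q_{\Theta_j}$, and let $I_j$ be the kernel of $R\ra\Lambda_j$. Suppose that $T\not\subseteq I_j$. Intersecting the image of $T$ with a composition series of $\Lambda_j$, we find a prime $\gp\in\Theta_j$ such that $S_\gp$ has a simple $R$-submodule. Then $R/\gp$ has a minimal left ideal, so it is Artinian.

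By Lenagan's Theorem \cite{Lenagan,GW}, a bimodule that is Noetherian on both sides and has finite length on one side has finite length on the other. So the property of having an Artinian factor ring passes along links in both directions. By Proposition \ref{block}.(1), $R/\gq$ is Artinian for all $\gq\in\Theta_j$. Since $I_j$ contains a product of these primes, $R/I_j$ is Artinian. Let $I$ be the intersection of those $I_j$ that do not contain $T$. $\Box$

\medskip

{\it Example}. Let $U$ be the enveloping algebra of a nonzero complex semisimple Lie algebra, $\gm$ its augmentation ideal and $\Omega\in\gm$ the Casimir element. The ring $R=U/\Omega\gm$ has the one-dimensional ideal $T=\Omega U/\Omega\gm$, and $T^2=0$. An Artinian factor ring of $U$ has countable dimension over $\mathbb C$, so it is finite dimensional. By Weyl's Theorem it is semisimple. Thus $T$ vanishes in every Artinian factor ring of $R$. By Corollary \ref{finite}, $R$ embeds in no semiprimary ring. For $\mathfrak{sl}_2$ this recovers the theorem of Dean and Stafford \cite{DS}.

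\section{Left Noetherian PI rings}\label{S4}

Here we verify the conditions of Theorem \ref{criterion} for all left Noetherian PI rings (Corollary \ref{PI}).

An example of a familiar type shows that orders do not suffice. Let $K$ be a field with a field embedding $\sigma:K(x)\ra K$. Let $R=K[x]\oplus K\varepsilon$, where
$$\varepsilon^2=0,\qquad f\varepsilon=f(0)\varepsilon,\qquad\varepsilon f=\sigma(f)\varepsilon\qquad(f\in K[x]).$$
This is a left Noetherian PI ring, and each of its nonzero ideals contains $\varepsilon$. The element $x$ lies in $\CC'$ and $x\varepsilon=0$. By Small's Criterion, $R$ is not a subdirect product of left orders in left Artinian rings.

A left Noetherian ring is {\em left fully bounded} if, in each prime factor ring, every essential left ideal contains a nonzero ideal. We use three standard facts (\cite{Cauchon}; Chapter 9, \cite{GW}; Chapter 13, \cite{MR}).
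\begin{itemize}
\item A left Noetherian ring is left fully bounded iff it satisfies {\em Gabriel's condition}: the annihilator of each finitely generated module is the annihilator of a finite subset of that module.
\item Over such a ring, every indecomposable injective module has the form $E(S_\gp)$.
\item Left Noetherian PI rings are left fully bounded.
\end{itemize}

\begin{theorem}\label{bounded}
For a ring $R$ that satisfies {\rm (G)}, the following are equivalent.
\begin{enumerate}
\item $R$ is left fully bounded.
\item Every finitely generated $R$-module embeds in a layered module.
\item Every finitely generated $R$-module embeds in an endofinite module.
\end{enumerate}
When they hold, $R$ embeds in one of the left Artinian rings $Q_{\Sigma,n}$.
\end{theorem}

The proof is by Noetherian induction, for which we need the following stronger statement.

\begin{proposition}\label{extend}
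Let $R$ be a left fully bounded ring that satisfies {\rm (G)}. Let $M$ be a layered submodule of a module $Y$ such that $Y/M$ is finitely generated. Then there is a homomorphism from $Y$ to a layered module which is injective on $M$.

Equivalently, for $M$ layered and $X$ finitely generated, each class in $\Ext^1_R(X,M)$ is killed by some monomorphism from $M$ to a layered module.
\end{proposition}

{\it Proof}. The two forms are equivalent because a map $M\ra L$ extends to $Y$ iff it kills the class of $0\ra M\ra Y\ra Y/M\ra0$. The hypotheses on $R$ pass to factor rings. An $R/I$-module is layered over $R/I$ iff it is layered over $R$. So, by Noetherian induction, we may assume that the proposition holds for all proper factor rings of $R$. The proof has four steps.

(A) {\em We may assume that, for some prime $\gp\neq0$,
$$S:=S_\gp\subseteq M\subseteq Y\subseteq E:=E(S),$$
where $M$ is endofinite and $Y$ is faithful.}

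The layered module $M$ is a module over a left Artinian ring $\Lambda=Q_{\Sigma,n}$. So it embeds in a direct sum of modules of the form $E_\Lambda(S_\gp)$. Since $R$ is left Noetherian and $X$ is finitely generated, $\Ext^1_R(X,-)$ commutes with direct sums. The image of the given class therefore has only finitely many nonzero components. It suffices to kill each of them separately, because the direct sum of a $\Lambda$-module and finitely many layered modules is layered.

So let $M=E_\Lambda(S_\gp)$. By Lemma \ref{hull}, $M$ is endofinite and embeds in $E$. This embedding extends to a map $Y\ra E$, and we replace $Y$ by its image. Since $S$ is injective over $R/\gp$ and essential in $E$,
\begin{equation}\label{socle}
S=\{e\in E\,|\,\gp e=0\}.
\end{equation}
If $\gp=0$ then $Y=S$ is layered. If $Y$ is not faithful then the inductive hypothesis applies to $R/\ann_R(Y)$.

(B) {\em There is a nonzero ideal $T\subseteq\gp$ such that $\gp T=0$ and $V:=\Hom_R(T,S)$ is a $Q_\gq$-module for some prime $\gq$.}

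The module $Y$ is the sum of the endofinite module $M$ and a finitely generated module. The annihilator of each of them is the annihilator of a finite subset. For $M$ one takes generators over $\End(M)$, and for the other summand one uses Gabriel's condition. Since $Y$ is faithful, we may regard $R$ as a submodule of $E^m$ for some $m$.

The submodule $S^m$ is essential in $E^m$. So, by (\ref{socle}), the ideal
$$T_0:=\{t\in\gp\,|\,\gp t=0\}=\gp\cap S^m$$
is nonzero, and it is torsionfree as a left $R/\gp$-module. Among the nonzero ideals $T\subseteq T_0$, choose one for which the $Q_\gp$-module $W=Q_\gp\otimes_RT$ has least length. Then $T\subseteq W$. Every $(Q_\gp,R)$-sub-bimodule $W'$ of $W$ is generated over $Q_\gp$ by the ideal $W'\cap T$. So $W$ is a simple bimodule. By Lemma \ref{layered}.(1), $W$ is a right $Q_\gq$-module for some prime $\gq$. Hence $V=\Hom_{Q_\gp}(W,S)$ is a left $Q_\gq$-module. This proves (B).

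Let $\bR=R/T$. By (\ref{socle}), $TE\subseteq S$ and $V=\Hom_R(T,E)$. Since $E$ is injective, the $R$-homomorphism
$$\pi:E\ra V,\qquad e\mapsto(t\mapsto te),$$
is surjective. Its kernel $E'=\{e\in E\,|\,Te=0\}$ is an injective $\bR$-module that contains $S$. Since $TE\subseteq S$, we obtain an exact sequence of $\bR$-{\em modules}
\begin{equation}\label{seq}
0\ra E'/S\ra E/S\ra V\ra0.
\end{equation}
In particular, $T\subseteq\gq$. The next step replaces $E'$ by a layered module.

(C) {\em There are a layered $R$-module $N\supseteq S$ with $TN\subseteq S$ and a homomorphism $\nu:N\ra E$ such that $\nu$ is the identity on $S$ and $\pi\nu:N\ra V$ is surjective.}

The space $\Ext^1_{\bR}(\gq/T,S)$ has finite dimension over $\End(S)$. Choose a basis. By the inductive hypothesis, each basis element is killed by a monomorphism from $S$ to a layered $\bR$-module. Apply Theorem \ref{universal} to the ring $\bR$, and choose one of its rings $\overline\Lambda=Q_{\Sigma',n'}$ over which $S$ and all these layered modules are modules. Let $F=E_{\overline\Lambda}(S)$.

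The inclusion $\iota:S\ra F$ factors through each of the chosen monomorphisms, so it kills the basis. Every endomorphism of $S$ extends to $F$, so the classes killed by $\iota$ form an $\End(S)$-subspace. Thus $\iota$ induces the zero map on the functor
$$\Ext^1_{\bR}(\gq/T,-)\simeq\Ext^2_{\bR}(R/\gq,-).$$
Both $S$ and $F$ are endofinite. By Lemma \ref{ext}.(1), applied to $\bR$, the map
$$\iota_*:\Ext^2_{\bR}(V,S)\ra\Ext^2_{\bR}(V,F)$$
is zero as well.

Extend the inclusion $S\ra E'$ to a homomorphism $F\ra E'$, and let $g:F/S\ra E'/S$ be the induced map. Consider the maps
$$\Ext^1_{\bR}(V,F/S)\stackrel{g_*}{\longrightarrow}\Ext^1_{\bR}(V,E'/S)\stackrel{\delta}{\longrightarrow}\Ext^2_{\bR}(V,S).$$
The connecting map $\delta$ is bijective, since $E'$ is injective over $\bR$. The composite is the connecting map of $0\ra S\ra F\ra F/S\ra0$. It is surjective, since $\iota_*=0$. So $g_*$ is surjective.

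Applying this to the class of (\ref{seq}), we get an exact sequence of $\bR$-modules $0\ra F/S\ra Z\ra V\ra0$ and a homomorphism $h:Z\ra E/S$ that commutes with the two maps onto $V$. Let
$$N=\{(e,z)\in E\oplus Z\,|\,e+S=h(z)\},$$
and let $\nu$ be the first projection. There is an exact sequence $0\ra S\ra N\ra Z\ra0$. The module $Z$ is layered and $TZ=0$. So $N$ is layered and $TN\subseteq S$. The map $\pi\nu$ is the composite of the surjections $N\ra Z\ra V$. This proves (C).

(D) {\em There is a homomorphism from $Y$ to a layered module which is injective on $M$.}

The idea is to cancel the action of $T$ on $Y$ against its action on $N$. Let
$$\tY=\{(y,u)\in Y\oplus N\,|\,\pi(y)=\pi\nu(u)\},\qquad\tM=\tY\cap(M\oplus N),\qquad D=\{(s,s)\,|\,s\in S\}.$$
Then $D\subseteq\tM$. The module $\tM$ is the kernel of a map $M\oplus N\ra V$, so it is layered. Hence $\tM/D$ is layered too. Since $\pi\nu$ is surjective, $\tY$ projects onto $Y$, and $\tY/\tM\simeq Y/M$ is finitely generated.

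Let $(y,u)\in\tY$ and $t\in T$. Then $y-\nu(u)\in E'$ and $tu\in S$, so $ty=\nu(tu)=tu$. Thus $T\tY\subseteq D$, and $\tY/D$ is an $\bR$-module. By the inductive hypothesis, there are a layered module $L$ and a homomorphism $\psi:\tY\ra L$ such that
$$\ker\psi\cap\tM=D.$$
The module $N'=\ker(\pi\nu)$ is layered. So the cokernel $L'$ of the map
$$N'\ra L\oplus N,\qquad u\mapsto(\psi(0,u),u),$$
is layered. For $y\in Y$, choose $u\in N$ with $(y,u)\in\tY$, and let $\varphi(y)$ be the class of $(\psi(y,u),u)$ in $L'$. Two choices of $u$ differ by an element of $N'$. So $\varphi:Y\ra L'$ is a well-defined homomorphism.

Suppose that $y\in M$ and $\varphi(y)=0$. Then $u\in N'$ and $\psi(y,u)=\psi(0,u)$. Hence $(y,0)\in\ker\psi\cap\tM=D$, i.e. $y=0$. $\Box$

\medskip

{\bf Proof of Theorem \ref{bounded}}. $(1\Rightarrow2)$ A finitely generated module embeds in a finite direct sum of finitely generated submodules of modules $E(S_\gp)$. So let $X\subseteq E(S_\gp)$ be finitely generated. By Proposition \ref{extend}, there is a map from $S_\gp+X$ to a layered module which is injective on $S_\gp$. It is injective, since $S_\gp$ is essential in $S_\gp+X$.

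$(2\Rightarrow3)$ A finitely generated $R$-submodule of a module over $\Lambda=Q_{\Sigma,n}$ lies in a $\Lambda$-submodule of finite length. The latter embeds in a finite direct sum of modules $E_\Lambda(S_\gp)$, which is endofinite by Lemma \ref{hull}.

$(3\Rightarrow1)$ Let $X$ be a submodule of an endofinite module $M$. The $\End(M)$-submodule generated by $X$ is generated by a finite subset of $X$. This subset has the same annihilator in $R$ as $X$. So Gabriel's condition holds.

The last assertion follows from statement 2 for the module $R$ and Theorem \ref{criterion}. $\Box$

\begin{corollary}\label{PI}
Let $R$ be a left Noetherian PI ring.
\begin{enumerate}
\item There is an injective ring epimorphism from $R$ to a left Artinian PI ring.
\item If $R$ is an algebra over a field then it embeds in a simple Artinian ring.
\end{enumerate}
\end{corollary}

{\it Proof}. 1. The ring $R$ satisfies (G) and is left fully bounded. By Theorem \ref{bounded}, it embeds in some $\Lambda=Q_{\Sigma,n}$. By Posner's Theorem, $\Lambda/J=Q_\Sigma$ is a finite product of central simple algebras, so it satisfies a standard identity $s$. Since $J^n=0$, the ring $\Lambda$ satisfies the identity $s^n$.

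2. A ring epimorphism maps central elements to central elements. So $\Lambda$ is an algebra over the same field. By Schofield's Theorem (Chapter 7, \cite{Schofield}), a one-sided Artinian algebra over a field embeds in a simple Artinian ring. $\Box$

\end{document}
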